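\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the scaling limit for\\simple random walks on ordered graph trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the search-depth functions of a sequence of ordered graph trees converge, after rescaling, to a continuous excursion. A theorem of Croydon states that the simple random walks on the trees then converge to the Brownian motion on the real tree coded by the excursion. Here, a short proof of this theorem is given, in both its deterministic and random forms. The argument rests on one observation: for the walks and for the limiting diffusion alike, the generator is inverted on functions of mean zero by integrating against the distance function. This yields both tightness and the identification of the limit. No local times, time-changes, exit time estimates or volume bounds are needed.
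\end{abstract}

\section{Introduction}

When a sequence of ordered graph trees $(T_n)_{n\geq1}$ can be rescaled to converge to a real tree, it is natural to expect the simple random walks on these graphs to converge to the Brownian motion on the limit. For the Brownian continuum random tree, this was conjectured in \cite{Aldous2}, Section 5.1, and proved in \cite{Croydon08}. Croydon went on to treat any limiting tree whose mass measure has no atoms, is carried by the leaves and gives balls at least polynomial volume, see \cite{Croydon10}, Theorems 1.1 and 1.2. The purpose of this article is to give a short and elementary proof of these two theorems.

The argument of \cite{Croydon10} approximates the trees by subtrees with finitely many leaves, and compares the resulting processes through their local times. Two more conceptual proofs are now available, both of which apply in much greater generality. Athreya, L\"ohr and Winter \cite{ALW} first establish tightness. They then show that every limit point is strong Markov and has the correct occupation measures up to hitting times, and that these properties characterise the process. In \cite{Croydon18}, which deals with resistance metric spaces, the resolvents of the processes killed at a point are shown to converge, and the unkilled resolvents and semigroups are recovered from them. Tightness is a separate step there, based on an exit time estimate that involves local times, killing on closed sets and the volume of balls (see \cite{Croydonsurvey}, Section 4, for a summary, and \cite{Oishi} for a quantitative development of the resolvent argument). Both proofs concern continuous time processes, so a further time-change is needed to reach the discrete time walk, as in \cite{Noda}.

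We share the starting point of \cite{ALW} and \cite{Croydon18}, namely that the Green kernel of the process killed at a point is an explicit function of the metric. The simplification comes from discarding the killing before any limit is taken. On a tree with metric $d$ and speed measure $\mu$, the function
\begin{equation}\label{idea}
v(x)=c+\int d(x,y)f(y)\mu(dy),\qquad\mbox{where }\int f\,d\mu=0,
\end{equation}
solves $Lv=f$, with $L$ the generator of the \emph{unkilled} process. For the Brownian motion, Dynkin's formula shows that the resolvent of every continuous function has this form. For the simple random walk, the equation $Lv=f$ is checked by counting neighbours. Since (\ref{idea}) depends continuously on the metric and the measure, we immediately obtain martingales for the walks that converge to martingales for the diffusion, and these give both tightness and the identity of the limit. In particular, we never have to estimate a hitting or exit time of the walks.

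The remaining ingredients are classical. The scheme of approximating the graph of a generator is due to Trotter and Kurtz, see \cite{EK}, Chapters 1 and 4, and we include proofs of the little that we need from it. The neighbour count is the identity behind the formula of Graham and Lov\'asz \cite{GL} for the inverse of the distance matrix of a tree. The embedding of the trees is that of \cite{Aldous3}, Section 2.2, written in closed form. Apart from the definitions of the objects in the theorems, the proofs use only textbook facts, the most specialised being Aldous' tightness criterion.

We now state the results, in the framework of \cite{Croydon10}. Write $\|\cdot\|$ for the norm of $\ell^1$, $\mathcal{K}(\ell^1)$ for the non-empty compact subsets of $\ell^1$ with the Hausdorff metric, and $\mathcal{M}_1(E)$ for the Borel probability measures on $E$ with the weak topology. Let $\mathcal{W}$ be the set of continuous functions $w:[0,1]\rightarrow\R_+$ that vanish at $0$ and $1$, but not identically. Each $w\in\mathcal{W}$ codes a real tree $\T_w$ with a root $\rho$ and a probability measure $\mu_w$, and the Brownian motion on this tree started from $\rho$ has law $\mathbf{P}^{\T_w,\mu_w}_\rho$ (see Section \ref{bm}). Throughout, $T_n$ is an ordered graph tree with $n$ vertices, $w_n$ is its search-depth function (see Section \ref{ell1}), $\mu_n$ is the uniform probability measure on its vertices, and $\mathbf{P}^{T_n}_\rho$ is the law of the discrete time simple random walk started from its root. A tilde denotes the image of an object under an isometric embedding into $\ell^1$, with discrete time paths extended by linear interpolation. Given scaling constants $\alpha_n$, set $\theta_n(y):=(\alpha_n^{-1}y(tn\alpha_n))_{t\geq0}$ for $y\in C(\R_+,\ell^1)$.

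\begin{thm}\label{qthm}
Suppose $0<\alpha_n\rightarrow\infty$ and $\alpha_n^{-1}w_n\rightarrow w$ uniformly, where $w\in\mathcal{W}$. Then the trees $T_n$ and $\T_w$ can be isometrically embedded into $\ell^1$ in such a way that
\begin{equation}\label{triple}
\left(\alpha_n^{-1}\tilde{T}_n,\ \tilde{\mu}_n(\alpha_n\cdot),\ \tilde{\mathbf{P}}^{T_n}_\rho\circ\theta_n^{-1}\right)\rightarrow\left(\tilde{\T}_w,\ \tilde{\mu}_w,\ \tilde{\mathbf{P}}^{\T_w,\mu_w}_\rho\right)
\end{equation}
in $\mathcal{K}(\ell^1)\times\mathcal{M}_1(\ell^1)\times\mathcal{M}_1(C(\R_+,\ell^1))$.
\end{thm}

The embeddings are those used in \cite{Croydon10}, and are determined by an arbitrary dense sequence $u$ in $[0,1]$. For the random version of the result, let $T_n$ be random with search-depth function $W_n$, and let $W$ be a random element of $\mathcal{W}$. Take for $u$ a sequence $U$ of independent uniform random variables on $[0,1]$, independent of the trees and of $W$. Define laws on $\mathcal{K}(\ell^1)\times\mathcal{M}_1(\ell^1)\times C(\R_+,\ell^1)$ by
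\[\mathbb{P}_n:=\E\left(\delta_{\tilde{T}_n}\otimes\delta_{\tilde{\mu}_n}\otimes\tilde{\mathbf{P}}^{T_n}_\rho\right),\qquad
\mathbb{P}:=\E\left(\delta_{\tilde{\T}_W}\otimes\delta_{\tilde{\mu}_W}\otimes\tilde{\mathbf{P}}^{\T_W,\mu_W}_\rho\right),\]
and rescale elements of this space by $\Theta_n(A,\nu,y):=(\alpha_n^{-1}A,\nu(\alpha_n\cdot),\theta_n(y))$.

\begin{thm}\label{athm}
Suppose $0<\alpha_n\rightarrow\infty$ and $\alpha_n^{-1}W_n\rightarrow W$ in distribution in $C([0,1],\R_+)$. Then $\mathbb{P}_n$ and $\mathbb{P}$ are well-defined, and $\mathbb{P}_n\circ\Theta_n^{-1}\rightarrow\mathbb{P}$ weakly.
\end{thm}

Restricting paths to $[0,1]$ gives \cite{Croydon10}, Theorems 1.1 and 1.2. Those statements also assume that $\alpha_n=o(n)$, that the excursion is positive on $(0,1)$, and that its measure has the three properties listed in the opening paragraph. We have no use for these assumptions. That convergence of the processes holds without them is already known from \cite{ALW}, so the contribution of this article is the proof.

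In Section \ref{bm}, we derive (\ref{idea}) for the Brownian motion and use it to characterise this process. Section \ref{ell1} constructs the embeddings and proves that the sets and measures converge. Section \ref{walks} contains the discrete version of (\ref{idea}) and the proofs of Theorems \ref{qthm} and \ref{athm}. The application to Galton-Watson trees is recorded in Section \ref{stable}.

\section{Brownian motion and resolvents on real trees}\label{bm}

For a continuous function $w:[0,1]\rightarrow\R_+$, set
\[m_w(s,t):=\min_{r\in[s\wedge t,s\vee t]}w(r),\qquad d_w(s,t):=w(s)+w(t)-2m_w(s,t).\]
If $w\in\mathcal{W}$, then identifying points of $[0,1]$ at $d_w$-distance zero produces a compact real tree $\T_w$ with more than one point (\cite{DLG}, Theorem 2.1). Denote the quotient map by $\hat{w}$. The root is $\rho:=\hat{w}(0)$, and $\mu_w$ is the image of Lebesgue measure under $\hat{w}$, which has full support. We abbreviate the tree, its metric and its measure to $\T$, $d$ and $\mu$, and write $\mu(f):=\int f\,d\mu$.

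Let $((X_t)_{t\geq0},\mathbf{P}_x,x\in\T)$ be the Brownian motion on $(\T,\mu)$, see \cite{Aldous2}, Section 5.2, for its definition and \cite{Croydon08}, Proposition 2.2, for its existence. We use only the following parts of the definition: $X$ is a strong Markov process with continuous paths, and if $h(z)$ is the hitting time of $z$, then
\begin{equation}\label{occ}
\E_x\int_0^{h(z)}f(X_s)ds=\int_\T\left(d(x,z)+d(y,z)-d(x,y)\right)f(y)\mu(dy)
\end{equation}
for $x\neq z$ and bounded Borel $f$. (The kernel is usually written as twice the distance from $z$ to the branch-point of $x$, $y$ and $z$.) Taking $f=1$ shows that $\E_xh(z)<\infty$. For bounded Borel $g$ and $\lambda>0$, define
\[P_tg(x):=\E_xg(X_t),\qquad R_\lambda g:=\int_0^\infty e^{-\lambda t}P_tg\,dt,\qquad Dg(x):=\int_\T d(x,y)g(y)\mu(dy).\]
Note that $Dg$ is Lipschitz. Our test functions will come from the linear space of pairs
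\[\mathcal{A}:=\left\{(c+Df,f):\:c\in\R,\ f\in C(\T),\ \mu(f)=0\right\}.\]

\begin{lem}\label{res}
If $g\in C(\T)$ and $\lambda>0$, then $(R_\lambda g,\lambda R_\lambda g-g)\in\mathcal{A}$. Moreover, the set $\{v:(v,f)\in\mathcal{A}\}$ is dense in $C(\T)$.
\end{lem}
\begin{proof}
Put $v:=R_\lambda g$ and $f:=\lambda v-g$. The resolvent equation gives $v=R_\beta(\beta v-f)$ for every $\beta>0$. Hence, for $x\neq z$, the strong Markov property implies
\[v(x)=\E_x\int_0^{h(z)}e^{-\beta s}(\beta v-f)(X_s)ds+\E_x\left(e^{-\beta h(z)}\right)v(z).\]
Since $h(z)$ is integrable, we can let $\beta\rightarrow0$ to obtain Dynkin's formula, which by (\ref{occ}) reads
\[v(z)-v(x)=\E_x\int_0^{h(z)}f(X_s)ds=d(x,z)\mu(f)+Df(z)-Df(x).\]
Adding to this the same identity with $x$ and $z$ exchanged shows that $\mu(f)=0$. It follows that $v-Df$ is constant. In particular, $v$ is continuous, and so $f$ is too. Thus $(v,f)\in\mathcal{A}$.

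By the continuity of paths, $\lambda R_\lambda g\rightarrow g$ pointwise and boundedly as $\lambda\rightarrow\infty$. A finite signed measure that annihilates $\{v:(v,f)\in\mathcal{A}\}$ therefore annihilates every $g\in C(\T)$, and density follows from the Hahn-Banach and Riesz representation theorems.
\end{proof}

The usual Laplace transform argument (cf.\ \cite{EK}, Theorem 4.4.1) now shows that $\mathcal{A}$ determines the Brownian motion.

\begin{lem}\label{unique}
Let $Y$ be a continuous $\T$-valued process with $Y_0=\rho$. If $v(Y_t)-\int_0^tf(Y_r)dr$ is a martingale in the natural filtration of $Y$ for every $(v,f)\in\mathcal{A}$, then $Y$ has law $\mathbf{P}_\rho$.
\end{lem}
\begin{proof}
Fix $g\in C(\T)$, $s\geq0$ and a bounded random variable $Z$ that is measurable with respect to $(Y_r)_{r\leq s}$. For $\lambda>0$, consider the bounded continuous functions
\[a(t):=\E\left(ZR_\lambda g(Y_{s+t})\right),\qquad b(t):=\E\left(Zg(Y_{s+t})\right).\]
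Applying the hypothesis to the pair in Lemma \ref{res} gives $a'=\lambda a-b$. Integrating the derivative of $e^{-\lambda t}a(t)$, we find that
\[\int_0^\infty e^{-\lambda t}b(t)dt=a(0)=\int_0^\infty e^{-\lambda t}\E\left(ZP_tg(Y_s)\right)dt.\]
This holds for all $\lambda>0$ and both integrands are continuous, so $b(t)=\E(ZP_tg(Y_s))$ for every $t\geq0$. In other words, $Y$ is a Markov process with transition semigroup $(P_t)_{t\geq0}$.
\end{proof}

\section{$\ell^1$ convergence}\label{ell1}

Given $w\in C([0,1],\R_+)$ and $u\in[0,1]^{\mathbb{N}}$, let $H_0:=0$ and
\[H_k(t):=\max_{i\leq k}m_w(t,u_i),\qquad\Psi_{w,u}(t):=\left(H_k(t)-H_{k-1}(t)\right)_{k\geq1}\in\ell^1.\]
In terms of the tree, $H_k(t)$ is the height of the projection of $\hat{w}(t)$ onto the subtree spanned by $\rho,\hat{w}(u_1),\dots,\hat{w}(u_k)$. Thus $\Psi_{w,u}$ describes the sequential embedding of \cite{Aldous3} and \cite{Croydon10}, in which the $k$th branch is laid along the $k$th coordinate direction. Call $(w,u)$ \emph{spanning} if $H_k\uparrow w$ pointwise. This is certainly the case when $u$ is dense in $[0,1]$.

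\begin{lem}\label{embed}
(a) If $(w,u)$ is spanning, then $\|\Psi_{w,u}(s)-\Psi_{w,u}(t)\|=d_w(s,t)$ for all $s,t$.\\
(b) On the set of spanning pairs, the map $(w,u)\mapsto\Psi_{w,u}\in C([0,1],\ell^1)$ is continuous.
\end{lem}
\begin{proof}
Put $a:=m_w(s,t)$. For any $r\in[0,1]$,
\[m_w(s,r)\wedge a=m_w(t,r)\wedge a=m_w(s,r)\wedge m_w(t,r),\]
because each expression is the minimum of $w$ on the smallest interval containing $r$, $s$ and $t$. By the first equality, $H_k(s)\wedge a=H_k(t)\wedge a$ for all $k$. The $k$th coordinate of $\Psi_{w,u}(s)-\Psi_{w,u}(t)$ is therefore $e_k(s)-e_k(t)$, where
\[e_k:=(H_k-a)^+-(H_{k-1}-a)^+\geq0.\]
If $e_k(s)$ and $e_k(t)$ were both positive, then $m_w(s,u_k)$ and $m_w(t,u_k)$ would both exceed $a$, contradicting the second equality. Hence the norm in (a) is equal to
\[\sum_{k\geq1}\left(e_k(s)+e_k(t)\right)=(w(s)-a)+(w(t)-a)=d_w(s,t).\]

For (b), let $(w^n,u^n)\rightarrow(w,u)$, with all the pairs spanning. Each coordinate of $\Psi_{w^n,u^n}$ converges uniformly to that of $\Psi_{w,u}$. For any spanning pair, the coordinates after the $k$th are non-negative and sum to the corresponding function $w-H_k$. Consequently,
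\[\limsup_{n\rightarrow\infty}\sup_{t\in[0,1]}\|\Psi_{w^n,u^n}(t)-\Psi_{w,u}(t)\|\leq2\sup_{t\in[0,1]}\left(w(t)-H_k(t)\right),\]
and the right-hand side tends to zero as $k\rightarrow\infty$ by Dini's theorem.
\end{proof}

We turn to graph trees, taking $n\geq2$. The depth-first search $\hat{w}_n:\{0,\dots,2n\}\rightarrow T_n$ is at the root at times $0$, $1$, $2n-1$ and $2n$. Between times $1$ and $2n-1$ it follows the contour of the tree, crossing each edge once in each direction. The search-depth function $w_n$ is the linear interpolation of the values $w_n(i/2n):=d_{T_n}(\rho,\hat{w}_n(i))$, where $d_{T_n}$ is the graph distance. The lowest vertex visited between times $i$ and $j$ is the most recent common ancestor of $\hat{w}_n(i)$ and $\hat{w}_n(j)$, and so
\begin{equation}\label{dist}
d_{T_n}(\hat{w}_n(i),\hat{w}_n(j))=d_{w_n}(i/2n,j/2n).
\end{equation}
Let $\gamma_n(t)$ be whichever of $\lfloor2nt\rfloor/2n$ and $\lceil2nt\rceil/2n$ gives the larger value of $w_n$, choosing the former in the event of a tie.

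Fix a dense sequence $u$ in $[0,1]$, and set $u^n:=(\gamma_n(u_k))_{k\geq1}$. The pair $(w_n,u^n)$ is spanning. Indeed, any $t$ lies in an interval $[i/2n,(i+1)/2n]$, the interior of this interval contains some $u_k$, and then $m_{w_n}(t,u^n_k)=w_n(t)$. By Lemma \ref{embed}(a) and (\ref{dist}), the maps
\begin{equation}\label{maps}
\hat{w}(t)\mapsto\Psi_{w,u}(t),\qquad\hat{w}_n(i)\mapsto\Psi_{w_n,u^n}(i/2n)
\end{equation}
are isometric embeddings of $\T$ and $T_n$ into $\ell^1$ that send the roots to $0$. From now on we identify $(\T,\mu)$ with its image. We write $V_n:=\alpha_n^{-1}\tilde{T}_n$, give this set the graph structure of $T_n$, and define a measure $\nu_n$ on it by $\nu_n(\{x\}):=\deg(x)/2n$.

\begin{prop}\label{spaces}
Under the assumptions of Theorem \ref{qthm}, $V_n\rightarrow\T$ in $\mathcal{K}(\ell^1)$, and both $\tilde{\mu}_n(\alpha_n\cdot)$ and $\nu_n$ converge weakly to $\mu$.
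\end{prop}
\begin{proof}
By Lemma \ref{embed}(b), the functions $\Psi_n:=\alpha_n^{-1}\Psi_{w_n,u^n}=\Psi_{\alpha_n^{-1}w_n,u^n}$ converge uniformly to $\Psi_{w,u}$. The limit is continuous, has range $\T$ and maps Lebesgue measure to $\mu$. All three claims follow from this and the next three descriptions. First, $V_n=\{\Psi_n(i/2n):0\leq i\leq2n\}$. Secondly, $\nu_n=(2n)^{-1}\sum_{i=1}^{2n-2}\delta_{\Psi_n(i/2n)}$, because the search leaves a vertex once along each incident edge. Thirdly, $\tilde{\mu}_n(\alpha_n\cdot)$ is the image of Lebesgue measure under $\Psi_n\circ\gamma_n$. To see this, note that $\hat{w}_n(2n\gamma_n(\cdot))$ equals the root on the first and last of the $2n$ open grid intervals, and equals any other given vertex on the two intervals during which the edge to its parent is crossed.
\end{proof}

\section{Simple random walk convergence}\label{walks}

Until the proof of Theorem \ref{athm}, we work under the assumptions of Theorem \ref{qthm}, with the embeddings (\ref{maps}). Put $\varepsilon_n:=(n\alpha_n)^{-1}$. Let $(X^n_m)_{m\geq0}$ be the simple random walk on $V_n$, and write $\E^n_x$ for expectation when it starts from $x$. For the walk started from $0$, let $Y^n$ be the linear interpolation of $Y^n_{m\varepsilon_n}:=X^n_m$, so that $Y^n$ has law $\tilde{\mathbf{P}}^{T_n}_\rho\circ\theta_n^{-1}$.

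By Proposition \ref{spaces}, the set $\T\cup\bigcup_nV_n$ is compact. Hence so is the union $K$ of all line segments with end-points in this set, and each $Y^n$ takes its values in $K$. Given $(v,f)\in\mathcal{A}$ with $v=c+Df$, we extend $f$ continuously to $K$ by Tietze's theorem, and extend $v$ by the formula $v(x)=c+\int\|x-y\|f(y)\mu(dy)$. The next lemma is the discrete counterpart of Lemma \ref{res}.

\begin{lem}\label{mart}
For each $(v,f)\in\mathcal{A}$, there exist functions $v_n,f_n\in C(K)$ such that $v_n\rightarrow v$ and $f_n\rightarrow f$ uniformly on $K$, and
\[M^n_m:=v_n(X^n_m)-\varepsilon_n\sum_{i=0}^{m-1}f_n(X^n_i)\]
is a martingale for every starting point of the walk.
\end{lem}
\begin{proof}
Define
\[f_n:=f-\frac{\nu_n(f)}{\nu_n(V_n)},\qquad v_n(x):=c+\int\|x-y\|f_n(y)\nu_n(dy).\]
Since $\nu_n\rightarrow\mu$ and $\mu(f)=0$, we have $f_n\rightarrow f$ uniformly and $v_n\rightarrow v$ pointwise. The latter convergence is also uniform, as each $v_n$ is Lipschitz with constant at most $2\sup_K|f|$.

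If $x\neq y$ are vertices of a graph tree, then one neighbour of $x$ is a step closer to $y$, and the others are a step further away. Thus, for all $x,y\in V_n$,
\[\sum_{x'\sim x}\left(\|x'-y\|-\|x-y\|\right)=\alpha_n^{-1}\left(\deg(x)-2+2\cdot\mathbf{1}_{\{x=y\}}\right).\]
Integrate this against $f_n(y)\nu_n(dy)$ and divide by $\deg(x)$. Because $\nu_n(f_n)=0$, the result is
\[\E^n_xv_n(X^n_1)-v_n(x)=\frac{2f_n(x)\nu_n(\{x\})}{\alpha_n\deg(x)}=\varepsilon_nf_n(x),\]
which gives the martingale property.
\end{proof}

To prove tightness we apply Aldous' criterion (\cite{Aldous78}, or \cite{Kallenberg}, Theorems 16.10 and 16.11) in the following form. Continuous processes $Y^n$ with values in a compact set $K$ are tight in $C(\R_+,K)$ provided that $\|Y^n_{\tau_n+\delta_n}-Y^n_{\tau_n}\|\rightarrow0$ in probability whenever $\delta_n\rightarrow0$ are positive constants and $\tau_n$ are uniformly bounded stopping times for the natural filtrations of $Y^n$. (The criterion is usually stated for the Skorohod space, of which $C(\R_+,K)$ is a closed subspace.)

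\begin{lem}\label{tight}
The sequence $(Y^n)$ is tight in $C(\R_+,K)$.
\end{lem}
\begin{proof}
Fix $\eta>0$, and cover $\T$ by open balls of radius $\eta$ with centres in a finite set $A\subseteq\T$. For each $a\in A$, Lemma \ref{res} provides $(v^a,f^a)\in\mathcal{A}$ such that $|v^a(y)-\|y-a\||<\eta$ on $\T$. Let $v^a_n,f^a_n$ be the functions given by Lemma \ref{mart}, and let $C$ be a common bound for all the $|f^a_n|$. Since $V_n\rightarrow\T$ and $v^a_n\rightarrow v^a$ uniformly on $K$, for large $n$ the same balls cover $V_n$, and $|v^a_n(y)-\|y-a\||<\eta$ for all $y\in V_n$ and $a\in A$. For such $n$ and any $x\in V_n$, choose $a\in A$ with $\|x-a\|<\eta$. Then, for every $m\geq0$,
\begin{equation}\label{move}
\E^n_x\|X^n_m-x\|\leq2\eta+\E^n_xv^a_n(X^n_m)\leq2\eta+v^a_n(x)+Cm\varepsilon_n\leq4\eta+Cm\varepsilon_n.
\end{equation}

Now let $\tau_n$ and $\delta_n$ be as in the criterion. The time $\lceil\tau_n/\varepsilon_n\rceil$ is a stopping time for the walk, and we apply (\ref{move}) from this time with $m=\lceil\delta_n/\varepsilon_n\rceil$. Rounding the times costs at most three steps, each of length $\alpha_n^{-1}$, and so
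\[\E\|Y^n_{\tau_n+\delta_n}-Y^n_{\tau_n}\|\leq3\alpha_n^{-1}+4\eta+C(\delta_n+\varepsilon_n).\]
Letting $n\rightarrow\infty$ and then $\eta\rightarrow0$ completes the proof.
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{qthm}]
Proposition \ref{spaces} deals with the first two coordinates of (\ref{triple}). By Lemma \ref{tight}, it remains to show that any subsequential limit in distribution $Y$ of $(Y^n)$ has law $\mathbf{P}_\rho$. By Skorohod's representation theorem, we may assume that, along the subsequence, $Y^n\rightarrow Y$ locally uniformly, almost-surely. Clearly $Y_0=0=\rho$. Also, $Y$ takes its values in $\T$, because $Y^n$ stays within distance $\alpha_n^{-1}$ of $V_n$.

Let $(v,f)\in\mathcal{A}$ and $0\leq s<t$, and let $\Phi$ be a bounded continuous function on $C([0,s],K)$. The path $Y^n|_{[0,s]}$ is determined by the first $\lceil s/\varepsilon_n\rceil$ steps of the walk $X^n_m=Y^n_{m\varepsilon_n}$, so Lemma \ref{mart} gives
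\[\E\left(\Phi\left(Y^n|_{[0,s]}\right)\left(M^n_{\lceil t/\varepsilon_n\rceil}-M^n_{\lceil s/\varepsilon_n\rceil}\right)\right)=0.\]
Since $v_n\rightarrow v$ and $f_n\rightarrow f$ uniformly, the random variables here are uniformly bounded and converge almost-surely. In the limit,
\[\E\left(\Phi\left(Y|_{[0,s]}\right)\left(v(Y_t)-v(Y_s)-\int_s^tf(Y_r)dr\right)\right)=0.\]
Thus $Y$ satisfies the hypothesis of Lemma \ref{unique}, and has law $\mathbf{P}_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{athm}]
Write $F_n(T_n,u)$ and $F(w,u)$ for the two sides of (\ref{triple}), where $u$ belongs to the Borel set $\mathcal{U}$ of dense sequences. We have just shown that
\begin{equation}\label{Fconv}
F_n(T_n,u)\rightarrow F(w,u)\qquad\mbox{whenever }u\in\mathcal{U}\mbox{ and }\alpha_n^{-1}w_n\rightarrow w\in\mathcal{W}.
\end{equation}

We first check measurability. There are finitely many ordered trees with $n$ vertices. For each of them, $F_n$ is a continuous function of the $n$ embedded vertices, and these are Borel functions of $u$ by Lemma \ref{embed}(b). Hence $F_n$ is Borel. Next, let $S$ be the intersection of $\mathcal{W}$ with the support of the law of $W$. For $w\in S$, let $T_n[w]$ be the $n$-vertex tree whose rescaled search-depth function is uniformly closest to $w$, with ties broken according to a fixed order; this is a Borel function of $w$. Every open ball about $w$ contains $\alpha_n^{-1}W_n$ with positive probability for large $n$, so the distance in question tends to zero. By (\ref{Fconv}), $F(w,u)=\lim_nF_n(T_n[w],u)$, and so $F$ is Borel on $S\times\mathcal{U}$. This set contains $(W,U)$ almost-surely. Thus $\mathbb{P}_n$ and $\mathbb{P}$ are well-defined.

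By Skorohod's representation theorem, we may suppose that $\alpha_n^{-1}W_n\rightarrow W$ almost-surely, with $U$ independent of all these variables. Then $F_n(T_n,U)\rightarrow F(W,U)$ almost-surely, by (\ref{Fconv}). The map $(A,\nu,Q)\mapsto\delta_A\otimes\delta_\nu\otimes Q$ is weakly continuous, so the result follows by integrating a bounded continuous function and applying the bounded convergence theorem.
\end{proof}

\section{Application to $\alpha$-stable trees}\label{stable}

We finish with the example that motivated \cite{Croydon10}. Let $\xi_1,\xi_2,\dots$ be independent samples from an aperiodic offspring distribution with mean one. Suppose that, for some $\alpha\in(1,2)$ and $a_n\uparrow\infty$, the variables $a_n^{-1}(\xi_1+\dots+\xi_n-n)$ converge in distribution to a limit $\Xi$ satisfying $\E(e^{-\lambda\Xi})=e^{\lambda^\alpha}$ for $\lambda\geq0$. Let $T_n$ be the corresponding Galton-Watson tree conditioned to have $n$ vertices. By \cite{Duquesne}, Theorem 3.1, $n^{-1}a_nW_n$ converges in distribution to the normalised excursion $W$ of the $\alpha$-stable height process. This is a random element of $\mathcal{W}$, and $(\T_W,\mu_W)$ is the $\alpha$-stable tree of unit mass. The law of large numbers forces $a_n=o(n)$, so Theorem \ref{athm} applies directly, without the volume estimate of \cite{Croydon10}, Section 5.

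\begin{cor}
For these Galton-Watson trees, $\mathbb{P}_n\circ\Theta_n^{-1}\rightarrow\mathbb{P}$ with $\alpha_n=n/a_n$. In particular, when distances are multiplied by $a_n/n$ and time is sped up by $n^2/a_n$, the simple random walk on $T_n$ converges in distribution to the Brownian motion on the $\alpha$-stable tree.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Aldous78}
D.~Aldous, \emph{Stopping times and tightness}, Ann. Probab. \textbf{6} (1978), no.~2, 335--340.

\bibitem{Aldous2}
D.~Aldous, \emph{The continuum random tree. II. An overview}, Stochastic analysis (Durham, 1990), London Math. Soc. Lecture Note Ser., vol. 167, Cambridge Univ. Press, Cambridge, 1991, pp.~23--70.

\bibitem{Aldous3}
D.~Aldous, \emph{The continuum random tree. III}, Ann. Probab. \textbf{21} (1993), no.~1, 248--289.

\bibitem{ALW}
S.~Athreya, W.~L\"ohr and A.~Winter, \emph{Invariance principle for variable speed random walks on trees}, Ann. Probab. \textbf{45} (2017), no.~2, 625--667.

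\bibitem{Croydon08}
D.~A. Croydon, \emph{Convergence of simple random walks on random discrete trees to Brownian motion on the continuum random tree}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008), no.~6, 987--1019.

\bibitem{Croydon10}
D.~A. Croydon, \emph{Scaling limits for simple random walks on random ordered graph trees}, Adv. in Appl. Probab. \textbf{42} (2010), no.~2, 528--558; arXiv:1210.5866.

\bibitem{Croydon18}
D.~A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), no.~4, 1939--1968.

\bibitem{Croydonsurvey}
D.~A. Croydon, \emph{An introduction to stochastic processes associated with resistance forms and their scaling limits}, 2018, arXiv:1806.02466.

\bibitem{Duquesne}
T.~Duquesne, \emph{A limit theorem for the contour process of conditioned Galton-Watson trees}, Ann. Probab. \textbf{31} (2003), no.~2, 996--1027.

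\bibitem{DLG}
T.~Duquesne and J.-F. Le~Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields \textbf{131} (2005), no.~4, 553--603.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, John Wiley \& Sons, New York, 1986.

\bibitem{GL}
R.~L. Graham and L.~Lov\'asz, \emph{Distance matrix polynomials of trees}, Adv. Math. \textbf{29} (1978), no.~1, 60--88.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Foundations of modern probability}, second ed., Springer-Verlag, New York, 2002.

\bibitem{Noda}
R.~Noda, \emph{Scaling limits of discrete-time Markov chains and their local times on electrical networks}, 2024, arXiv:2405.01871.

\bibitem{Oishi}
K.~Oishi, \emph{Convergence rate estimates for semigroups and heat kernels associated with resistance forms}, 2026, arXiv:2605.23308.

\end{thebibliography}
\end{document}
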